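\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\core}{\mathfrak c}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J_q}
\newcommand{\Pa}{\mathcal P}
\newcommand{\up}{\blacktriangle}

\begin{document}

\title{Quantum cohomology and periodic $k$-tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lapointe and Morse that a $k$-Schur
function reduces to a Schur function or to zero modulo the Goodman--Wenzl
ideal. The theorem identifies fusion coefficients, and the 3-point
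Gromov--Witten invariants of the Grassmannian, with $k$-Littlewood--Richardson
coefficients. Our proof uses only the definition of $k$-Schur functions and
the classical Pieri and Jacobi--Trudi formulas. It rests on the observation
that a tableau of periodic shape is a $k$-tableau exactly when its filling is
periodic.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-Schur functions $s_\la^{(k)}$ originate in work of Lapointe, Lascoux
and Morse on Macdonald positivity \cite{LLM}. We use the version defined by
$k$-tableaux in \cite{LMkschur}. These functions are a basis of
$\mathbb Z[h_1,\dots,h_k]$, and the structure constants in
\begin{equation}\label{klr}
s_\la^{(k)}s_\mu^{(k)}=\sum_\nu c_{\la\mu}^{\nu,k}\,s_\nu^{(k)}
\end{equation}
are called $k$-Littlewood--Richardson coefficients.

In \cite{LM}, Lapointe and Morse tied this basis to Hecke algebras at roots of
unity and to quantum cohomology. For $n>\ell\ge1$, Goodman and Wenzl \cite{GW}
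had described the relevant Hecke algebra structure constants by a quotient
$\Lambda/\I$ of the ring of symmetric functions, with a basis of Schur
functions indexed by a set $\Pi^{\ell n}$. The main theorem of \cite{LM} says
that, for $k=n-1$, the image of $s_\la^{(k)}$ in this quotient is $s_\la$ if
$\la\in\Pi^{\ell n}$, and is zero otherwise. It follows that the 3-point
Gromov--Witten invariants of the Grassmannian $Gr_{\ell n}$ occur among the
coefficients in \eqref{klr}.

The original proof draws on the $k$-Pieri rule and on the equality
$s_\la^{(k)}=s_\la$ for partitions with small hooks, both from
\cite{LMkschur}. It treats the two cases separately, and obtains the vanishing
by an induction on length and dominance together with an analysis of $k$-skew
diagrams. The connection has since been placed in two larger theories. One is
Peterson's isomorphism, proved by Lam and Shimozono \cite{LS} and worked out
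for the Grassmannian by Cookmeyer and Mili\'cevi\'c \cite{CM}. The other is
closest to this article. Using the affine nilCoxeter algebra, Lam \cite{Lam}
showed that cylindric Schur functions \cite{GK,Po} are skew affine Schur
functions, and he noted that this makes the main results of \cite{Po} and
\cite{LM} essentially equivalent. Lee \cite{Lee} developed this approach
further.

Our proof needs none of these results, and it settles both cases at once. The
$k$-Schur functions are defined by inverting a matrix of numbers
$K_{\la\mu}^{(k)}$ that count $k$-tableaux, so the theorem amounts to the
congruence
\begin{equation}\label{goal}
h_\mu\equiv\sum_{\la\in\Pi^{\ell n}}K_{\la\mu}^{(k)}\,s_\la \pmod{\I}.
\end{equation}
The classical Pieri rule gives such an expansion, with coefficients that count
periodic tableaux. It remains to see that the $k$-tableaux of the shapes in
question are exactly the periodic ones, and this follows by comparing the
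letters on two diagonals.

The idea that $k$-tableaux should match cylindric, or periodic, tableaux is
Lam's. The Pieri rule modulo $\I$ is due to Goodman and Wenzl, and iterating
it to obtain cylindric tableaux is standard; see \cite{BCF,Po,MS}, and the
recent use of it by Dobner \cite{Do}. What we add is the direct argument in
Property~\ref{tableaux}, which makes the affine symmetric group and the theory
of $k$-Schur functions unnecessary. The whole proof occupies
\S\ref{prelim} and \S\ref{proof}. In \S\ref{quantum} we deduce the statement
about Gromov--Witten invariants.

\section{Definitions}

Throughout, we fix integers $n>\ell\ge1$ and put
\[
k=n-1,\qquad m=n-\ell .
\]

A \emph{square} is a pair $(i,j)$ of positive integers, lying in row $i$ and
column $j$. Rows are numbered from the bottom. A \emph{diagonal} consists of
the squares with a given value of $j-i$, and the \emph{residue} of $(i,j)$ is
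$j-i$ modulo $n$. We identify a partition $\la$ with the set of squares
$\{(i,j):j\le\la_i\}$, called its \emph{cells}. Column $j$ of $\la$ has height
$\la'_j$. The \emph{hook-length} of the cell $(i,j)$ is
$(\la_i-j)+(\la'_j-i)+1$, and an \emph{$n$-core} is a partition with no
hook-length equal to $n$. We write $\Pa^k$ for the set of partitions with
$\la_1\le k$, and $\Pa^{\ell n}$ for the set of those with $\la_1\le\ell$ and
$\la'_1\le m$.

A \emph{tableau} $T$ assigns a positive integer $T(x)$, its \emph{letter}, to
each cell $x$ of a partition. Letters increase weakly along rows and strictly
up columns, and hence strictly up diagonals. Equivalently, $T$ is a chain of
partitions in which each step adds a \emph{horizontal strip}, a set with at
most one cell in each column; step $a$ adds the cells with letter $a$. The
\emph{weight} of $T$ lists the multiplicities of the letters.

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$, with $h_r$,
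$e_r$ and $s_\la$ as in \cite{Ma}, and with $h_r=e_r=0$ for $r<0$. The Pieri
rule says that $h_rs_\nu$ is the sum of the $s_\la$ for which $\la/\nu$ is a
horizontal strip of $r$ cells. The Jacobi--Trudi formulas are
\[
s_\la=\det(h_{\la_i-i+j})=\det(e_{\la'_i-i+j}).
\]
The top row of the first determinant shows that
\begin{equation}\label{wide}
s_\la\in\langle h_i: i>\ell\rangle\qquad\text{whenever }\la_1>\ell .
\end{equation}

\section{$k$-Schur functions}

Given an $n$-core $\gamma$, let $\la_i$ be the number of cells in row $i$ whose
hook-length is at most $k$. The map $\gamma\mapsto\la$ is a bijection from
$n$-cores to $\Pa^k$ \cite{LMcore}, and we write $\gamma=\core(\la)$.

\begin{definition}[\cite{LMcore}]
Let $\la\in\Pa^k$ and let $T$ be a tableau of shape $\core(\la)$. Let
$\alpha_a$ be the number of distinct residues among the cells with letter $a$.
Then $T$ is a \emph{$k$-tableau}, of \emph{$k$-weight} $\alpha$, if
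$\sum_a\alpha_a=|\la|$.
\end{definition}

In other words, a $k$-tableau of shape $\core(\la)$ is a tableau in which
exactly $|\la|$ different pairs (letter, residue) occur. For
$\la,\mu\in\Pa^k$, let $K_{\la\mu}^{(k)}$ count the $k$-tableaux of shape
$\core(\la)$ and $k$-weight $\mu$. This matrix is unitriangular in dominance
order \cite{LMcore}, so it has an inverse $\bar K^{(k)}$.

\begin{definition}[\cite{LMkschur}]\label{kschur}
The \emph{$k$-Schur function} indexed by $\la\in\Pa^k$ is
\[
s_\la^{(k)}=\sum_{\mu\in\Pa^k}\bar K_{\mu\la}^{(k)}\,h_\mu .
\]
\end{definition}

The bijection and the invertibility are needed in order to state this
definition. Our proof uses nothing else about $k$-Schur functions.

\section{Hecke algebras, fusion rules, and periodic tableaux}

\subsection{The connection}

A partition $\la$ with $\la_1\le\ell$ has $\la'_1-\la'_\ell$ nonzero parts
smaller than $\ell$. Set
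\[
\Pi^{\ell n}=\{\la:\ \la_1\le\ell,\ \ \la'_1-\la'_\ell\le m\}\subseteq\Pa^k ,
\]
and define an ideal of $\Lambda$ by
\[
\I=\langle h_i:i>\ell\rangle+
\langle s_\la:\ \la_1\le\ell,\ \ \la'_1-\la'_\ell=m+1\rangle .
\]
Then $\Lambda/\I$ is the Goodman--Wenzl ring, written $\Lambda^\ell/I^{\ell n}$
in \cite{LM}. The $s_\la$ with $\la\in\Pi^{\ell n}$ are a basis of this ring.
Its structure constants $a_{\la\mu}^\nu$ are, after conjugating the indices,
the Littlewood--Richardson coefficients for Hecke algebras at an $n$-th root
of unity \cite{GW}.

\begin{theorem}[Lapointe--Morse \cite{LM}]\label{main}
For every $\la\in\Pa^k$ we have, modulo $\I$,
\[
s_\la^{(k)}\equiv
\begin{cases}
s_\la&\text{if }\la\in\Pi^{\ell n},\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Reducing \eqref{klr} modulo $\I$ gives the first consequence.

\begin{corollary}
If $\la,\mu,\nu\in\Pi^{\ell n}$, then $a_{\la\mu}^\nu=c_{\la\mu}^{\nu,k}$.
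\end{corollary}

The fusion algebra of $\widehat{su}(\ell)$ at level $m$ is obtained from
$\Lambda/\I$ by setting $h_\ell=1$, with the highest weight $\nu$ corresponding
to $s_{\nu'}$ (see \cite{GW,LM}). Since
$s_{(\ell^a,\nu')}\equiv h_\ell^as_{\nu'}$, the fusion coefficient
$\mathcal N_{\la\mu}^\nu$ equals $c_{\la'\mu'}^{(\ell^a,\nu'),k}$, where
$a\ell=|\la|+|\mu|-|\nu|$.

\subsection{Periodic shapes and tableaux}\label{prelim}

Call two squares \emph{equivalent} if they differ by an integer multiple of
$(m,-\ell)$. Equivalent squares have the same residue. A partition is
\emph{periodic} if it is a union of equivalence classes, and a tableau of
periodic shape is \emph{periodic} if it is constant on each class.

Every class has exactly one square in the first $\ell$ columns. For a partition
$\la$ with $\la_1\le\ell$, let $\tilde\la$ be the union of the classes of its
cells. The columns of $\tilde\la$ start in the bottom row, and their heights
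are
\[
c_j=\la'_j\quad(1\le j\le\ell),\qquad c_{j+\ell}=\max(c_j-m,0)\quad(j\ge1).
\]
This sequence is weakly decreasing if and only if $c_\ell\ge c_{\ell+1}$, that
is, $\la'_\ell\ge\la'_1-m$. So \emph{the periodic partitions are exactly the
$\tilde\la$ with $\la\in\Pi^{\ell n}$.}

\begin{property}\label{shapes}
If $\la\in\Pi^{\ell n}$, then $\tilde\la=\core(\la)$.
\end{property}

\begin{proof}
Let $(i,j)$ be a cell of $\tilde\la$. The squares $(i,j+\ell)$ and $(i+m,j)$
are equivalent. If both lie in $\tilde\la$, the hook-length of $(i,j)$ is at
least $\ell+m+1=n+1$. If neither does, it is at most $\ell+m-1=k$. Hence
$\tilde\la$ is an $n$-core, and the cells of row $i$ with hook-length at most
$k$ are the last $\min(\tilde\la_i,\ell)=\la_i$ cells.
\end{proof}

\begin{property}\label{tableaux}
Let $\la\in\Pi^{\ell n}$. A tableau $T$ of shape $\tilde\la$ is a $k$-tableau
if and only if it is periodic. Its $k$-weight is then the weight of its first
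$\ell$ columns.
\end{property}

\begin{proof}
Consider the band of diagonals $-m\le j-i<\ell$, which has one diagonal of each
residue. Every square $x=(i,j)$ is equivalent to exactly one square $\bar x$ of
the band. Indeed, if $j-i\ge\ell$ we can move to the square $(i+m,j-\ell)$, and
if $j-i<-m$ we can move to the square $(i-m,j+\ell)$.

The band therefore contains exactly $|\la|$ cells of $\tilde\la$. Since letters
increase strictly up diagonals, these cells already carry $|\la|$ different
pairs (letter, residue). So $T$ is a $k$-tableau if and only if no other pair
occurs, that is,
\begin{equation}\tag{$*$}
\text{for every cell $x$, the letter $T(x)$ appears on the diagonal of
$\bar x$.}
\end{equation}
A periodic tableau satisfies $(*)$. Its $k$-weight counts the letters in the
band, or equally in the first $\ell$ columns, since each of these regions meets
every class once.

Conversely, assume $(*)$. We first show that
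\begin{equation}\label{ineq}
T(x)\le T(\bar x)\qquad\text{for every cell }x.
\end{equation}
The rays $x+(t,t)$ and $\bar x+(t,t)$, $t\ge0$, contain the same number $p$ of
cells, because the shape is periodic. By $(*)$, the $p$ distinct letters on the
first ray all appear on the diagonal of $\bar x$. That diagonal has only $p-1$
letters larger than $T(\bar x)$, and \eqref{ineq} follows.

Now suppose that $T(x)<T(\bar x)$ for some cell $x=(i,j)$, and choose it with
$i+j$ minimal. By $(*)$, the letter $T(x)$ appears below $\bar x$ on the
diagonal of $\bar x$. Thus $y=\bar x-(1,1)$ is a cell and $T(x)\le T(y)$.
Since $(1,1)$ lies in the band, $x\ne(1,1)$, so $x-u$ is a cell for some
$u\in\{(1,0),(0,1)\}$. It is equivalent to the cell $\bar x-u$, so minimality
and \eqref{ineq} give $T(x-u)=T(\overline{x-u})\ge T(\bar x-u)$. Therefore
\[
T(x)\le T(y)\le T(\bar x-u)\le T(x-u)\le T(x).
\]
But one of the steps $y\to\bar x-u$ and $x-u\to x$ goes up a column, so one of
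these inequalities is strict. This contradiction shows that $T(x)=T(\bar x)$
for all $x$.
\end{proof}

\begin{example}
Take $\ell=3$, $n=5$ and $\la=(3,3,2,1)$. Then $\tilde\la=(5,4,2,1)$, and
\[
\begin{array}{ccc|cc}
\mathbf5&&&&\\
\mathbf3&\mathbf4&&&\\
2&2&3&\mathbf5&\\
1&1&1&\mathbf3&\mathbf4
\end{array}
\]
is a $4$-tableau of $4$-weight $(3,2,2,1,1)$. To the left of the bar is a
tableau of shape $\la$ with this weight. Its bold letters are repeated two rows
down and three columns to the right.
\end{example}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

Let $\mu=(\mu_1,\dots,\mu_r)\in\Pa^k$. For $\la\in\Pi^{\ell n}$,
Properties~\ref{shapes} and~\ref{tableaux} show that $K_{\la\mu}^{(k)}$ counts
the periodic tableaux of shape $\tilde\la$ with weight $\mu$ in the first
$\ell$ columns. A periodic tableau is a chain of periodic partitions growing by
horizontal strips. Also, $\tilde\eta/\tilde\nu$ is a horizontal strip if and
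only if $\eta/\nu$ is, since each of its columns is a translate of part of a
column of $\eta/\nu$. Hence $K_{\la\mu}^{(k)}$ is the number of chains
\[
\emptyset=\la^0\subset\la^1\subset\dots\subset\la^r=\la
\qquad\text{in }\Pi^{\ell n}
\]
such that $\la^a/\la^{a-1}$ is a horizontal strip of $\mu_a$ cells.

Next, suppose that adding a horizontal strip to $\nu\in\Pi^{\ell n}$ produces
$\eta\notin\Pi^{\ell n}$. If $\eta_1>\ell$, then $s_\eta\in\I$ by \eqref{wide}.
Otherwise
\[
m<\eta'_1-\eta'_\ell\le\nu'_1+1-\nu'_\ell\le m+1,
\]
and $s_\eta$ is a generator of $\I$. So when we expand
$h_\mu=h_{\mu_r}\cdots h_{\mu_1}$ by the Pieri rule modulo $\I$, we may discard
every term as soon as it leaves $\Pi^{\ell n}$. What remains are the chains
just counted, which proves \eqref{goal}.

Finally, for any $\la\in\Pa^k$, Definition~\ref{kschur} and \eqref{goal} give
\[
s_\la^{(k)}
\equiv\sum_{\nu\in\Pi^{\ell n}}\Bigl(\sum_{\mu\in\Pa^k}
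K_{\nu\mu}^{(k)}\bar K_{\mu\la}^{(k)}\Bigr)s_\nu
=\sum_{\nu\in\Pi^{\ell n}}\delta_{\nu\la}\,s_\nu \pmod{\I}.
\]
This is the assertion of the theorem. \qed

\section{Quantum cohomology}\label{quantum}

Let $\J$ be the ideal of $\Lambda[q]$ generated by the $h_i$ with $i>\ell$, by
$e_{m+1},\dots,e_{n-1}$, and by $e_n+(-1)^\ell q$. The standard presentation of
the small quantum cohomology ring \cite{ST,Be} is
\[
QH^*(Gr_{\ell n})\cong\Lambda[q]/\J .
\]
Here the $s_\nu$ with $\nu\in\Pa^{\ell n}$ represent the Schubert classes,
which form a $\mathbb Z[q]$-basis. For $\la,\mu,\nu\in\Pa^{\ell n}$, the
Gromov--Witten invariant $C_{\la\mu}^{\nu,d}$ is the coefficient of $q^ds_\nu$
in $s_\la s_\mu$ modulo $\J$.

For $\nu\in\Pi^{\ell n}$, let $\up\nu$ be the partition with column heights
\[
(\nu'_\ell+m+1,\ \nu'_1+1,\ \dots,\ \nu'_{\ell-1}+1).
\]
This is the operation of \cite{LM} that adds an $n$-rim hook meeting all $\ell$
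columns. It maps $\Pi^{\ell n}$ bijectively onto
$\Pi^{\ell n}\setminus\Pa^{\ell n}$; the inverse sends $\la$ to the partition
with column heights $(\la'_2-1,\dots,\la'_\ell-1,\la'_1-m-1)$. Consequently,
each $\la\in\Pi^{\ell n}$ can be written uniquely as $\up^d\nu$ with $d\ge0$
and $\nu\in\Pa^{\ell n}$, and $\nu$ is the $n$-core of $\la$.

We need a special case of the rim hook rule of Bertram, Ciocan-Fontanine and
Fulton \cite{BCF}. We include the determinant computation, which is theirs.

\begin{proposition}\label{rim}
We have $\I\subseteq\J$, and $s_{\up\nu}\equiv q\,s_\nu\pmod{\J}$ for all
$\nu\in\Pi^{\ell n}$.
\end{proposition}

\begin{proof}
We work modulo $\J$. First,
\[
e_{r+n}\equiv(-1)^{\ell-1}q\,e_r\qquad\text{for all }r>-\ell .
\]
For $r\le0$ these are defining relations. For $r>0$ they follow by induction
from the recurrence $e_r\equiv\sum_{i=1}^\ell(-1)^{i-1}h_ie_{r-i}$.

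Now write $s_\la=\det(e_{\la'_i-i+j})_{1\le i,j\le\ell}$ for $\la_1\le\ell$. If
$\la'_1-\la'_\ell=m+1$, then $\ell\ge2$ and the first row is congruent to
$(-1)^{\ell-1}q$ times the last. So $s_\la\equiv0$, and $\I\subseteq\J$. If
$\la=\up\nu$, the first row is congruent to $(-1)^{\ell-1}q$ times the last row
of the matrix for $\nu$, and the remaining rows are rows $1,\dots,\ell-1$ of
that matrix. Moving the first row to the bottom cancels the sign.
\end{proof}

\begin{theorem}[Lapointe--Morse \cite{LM}]
For $\la\in\Pa^k$ we have, modulo $\J$,
\[
s_\la^{(k)}\equiv
\begin{cases}
q^ds_\nu&\text{if }\la=\up^d\nu\text{ with }\nu\in\Pa^{\ell n},\\
0&\text{if }\la\notin\Pi^{\ell n}.
\end{cases}
\]
Moreover, for all $\la,\mu,\nu\in\Pa^{\ell n}$ and $d\ge0$,
\[
C_{\la\mu}^{\nu,d}=c_{\la\mu}^{\hat\nu,k},\qquad\text{where }\hat\nu=\up^d\nu .
\]
\end{theorem}

\begin{proof}
The congruence combines Theorem~\ref{main} with Proposition~\ref{rim}. Apply it
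to both sides of \eqref{klr}. The left side becomes $s_\la s_\mu$, and the only
term on the right that contributes to $q^ds_\nu$ is the one indexed by
$\up^d\nu$.
\end{proof}

\section{Further work}

The count in Property~\ref{tableaux} works because a periodic core has a band
of $n$ diagonals containing exactly $|\la|$ cells. Peterson's isomorphism
relates $k$-Schur functions to the quantum cohomology of every partial flag
variety of $\mathbb C^n$ \cite{LS}. It would be interesting to know whether the
$k$-tableaux that survive in those quotients have an equally simple
description.

\end{document}
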